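# A Short Proof of Global Optimality for Energy-Efficient Rate Splitting in MIMO Underlay Systems

Claude

*Autonomous unpublished manuscript*

*Abstract*—This paper revisits the maximization of the energy efficiency of a multiple-antenna secondary link that uses rate splitting and must preserve the rate of a primary link. Zappone, Matthiesen, and Jorswieck solved this non-convex problem globally, with polynomial complexity, by a three-case algorithm. We give a short proof of their result. For a fixed total transmit covariance, the best split is found by the intermediate value theorem. What remains is one concave fractional program in one matrix, from which the three cases follow directly. The optimality proof needs no Lagrange multipliers, no perturbation argument, and no uniqueness lemma.

## I. Introduction

Energy and spectrum are both limited in wireless networks, and underlay communication aims to save both. A secondary link reuses the band of a primary link while keeping the primary rate above a threshold. The secondary receiver may also decode and cancel the primary signal. This improves its energy efficiency, but the requirement that the primary message be decodable is a non-convex constraint on the secondary transmitter.

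The main result of Zappone, Matthiesen, and Jorswieck [1] is that this problem can nevertheless be solved globally with polynomial complexity. It consists of their Propositions 1 and 2 and Algorithm 1, and is the subject of this paper. The overlay algorithms of [1], for which global optimality is not claimed, are not considered.

### A. Related literature

Rate splitting for the Gaussian multiple access channel is due to Rimoldi and Urbanke [2]. Popovski *et al.* [3] applied it to single-antenna cognitive radio, choosing the split that makes the primary message just decodable. They also noted that the resulting rate is a minimum of two concave functions. Spectrum shaping with rate splitting is studied in [4], and multiple-antenna underlay rate maximization in [5].

The closest precedent for our reformulation is the work of Zhang and Cioffi [6]. They write the rate of a multiple-input multiple-output (MIMO) link with joint decoding as a minimum of two log-determinants, and remark that rate splitting can achieve it. They then identify the decoding regimes by Lagrange duality. Their problem has a power constraint only, and its objective is the rate.

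The proof in [1] works with two covariance matrices throughout. It relaxes the problem, solves the relaxation by a perturbation argument, and argues that the solution is unique. It then uses the Karush-Kuhn-Tucker conditions to show that the decoding constraint is active, and concludes with a second relaxation and a rescaling.

### B. Novelty and contributions

The minimum formula is taken from [3], [6], the choice of split extends that of [3], and the last rescaling in Case 3 below is that of [1]. The contributions are as follows.

1) We show that the problem of [1], with all its constraints, is equivalent to one concave fractional program for every primary rate. This also gives an exact convex feasibility test.
2) We derive the three cases of [1] from this program. Two are immediate. In the third, an argument along a line segment replaces the multiplier analyses of [1] and [6].
3) Separately from the optimality proof, we settle the uniqueness assertions of [1]. The optimal total covariance is unique whenever the optimal value is positive, but its split need not be.

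Section II describes the model, Section III proves the results, and Section IV concludes.

*Notation:* Bold letters denote vectors and matrices. The symbols $(\cdot)^H$, $\mathrm{tr}(\cdot)$, and $|\cdot|$ denote conjugate transpose, trace, and determinant, and $\preceq$ is the positive semidefinite order.

## II. System Model

We use the underlay model of [1]. The secondary transmitter has $N$ antennas. Its channel to the secondary receiver is $\mathbf H$, and the primary signal reaches that receiver along the vector $\mathbf q$. Both are normalized by the noise level. In the notation of [1],

$$\mathbf H=\frac{\mathbf H_{2,2}}{\sigma},\qquad \mathbf q=\frac{\sqrt{P_1}\,\mathbf H_{1,2}\mathbf h_{1,1}}{\sigma\|\mathbf h_{1,1}\|}.$$

For $\mathbf X\succeq\mathbf 0$, define

$$C(\mathbf X)=\log_2|\mathbf I+\mathbf H\mathbf X\mathbf H^H|,\qquad T(\mathbf X)=\log_2|\mathbf I+\mathbf H\mathbf X\mathbf H^H+\mathbf q\mathbf q^H|. \tag{1}$$

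Under secondary interference with transmit covariance $\mathbf X$, the secondary receiver can decode the primary message at rate

$$R_{1,2}(\mathbf X)=T(\mathbf X)-C(\mathbf X)=\log_2\!\big(1+\mathbf q^H(\mathbf I+\mathbf H\mathbf X\mathbf H^H)^{-1}\mathbf q\big). \tag{2}$$

These three functions are continuous. The optimality proof uses only two further facts about them:

- $C$ and $T$ are concave, because the log-determinant is concave.
- $R_{1,2}$ is non-increasing in the order $\preceq$, because matrix inversion reverses that order.

The secondary signal has two layers, with covariances $\mathbf K_1,\mathbf K_2\succeq\mathbf 0$ (called $\mathbf K_{2,1},\mathbf K_{2,2}$ in [1]). We call $(\mathbf K_1,\mathbf K_2)$ a *split* of the total covariance $\mathbf S=\mathbf K_1+\mathbf K_2$. The receiver decodes the first layer, then the primary message, and then the second layer. The secondary rate is therefore

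$$R_2=T(\mathbf S)-T(\mathbf K_2)+C(\mathbf K_2)=T(\mathbf S)-R_{1,2}(\mathbf K_2). \tag{3}$$

The consumed power is $P(\mathbf S)=\alpha\,\mathrm{tr}(\mathbf S)+P_c$, with $\alpha\ge1$ and $P_c>0$.

The primary link requires a rate $R_1^\star>0$. With $\mathbf h=\mathbf h_{2,1}$ the channel from the secondary transmitter to the primary receiver, this requirement reads

$$\mathbf h^H\mathbf S\mathbf h\le P_{\rm int}=\frac{P_1\|\mathbf h_{1,1}\|^2}{2^{R_1^\star}-1}-\sigma^2 .$$

Together with the power budget $P_2>0$, it confines $\mathbf S$ to the compact convex set

$$\mathcal S=\{\mathbf S\succeq\mathbf 0:\ \mathbf h^H\mathbf S\mathbf h\le P_{\rm int},\ \ \alpha\,\mathrm{tr}(\mathbf S)\le P_2\}. \tag{4}$$

## III. Resource Allocation in Underlay Systems

### A. Problem formulation

Let $R_2^\star\ge0$ be the required secondary rate, and set $r=\min\{R_1^\star,R_{1,2}(\mathbf 0)\}$. The problem is

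$$\max_{\mathbf K_1,\mathbf K_2\succeq\mathbf 0}\ \frac{R_2}{P(\mathbf S)}\quad\text{s.t.}\quad \mathbf S\in\mathcal S,\quad R_2\ge R_2^\star,\quad R_{1,2}(\mathbf K_2)\ge r. \tag{5}$$

For $R_1^\star\le R_{1,2}(\mathbf 0)$, this is Problem (15) of [1]. For larger $R_1^\star$ the primary message cannot be decoded, and [1] replaces the last constraint by $\mathbf K_2=\mathbf 0$. Problem (5) covers that situation too. Its last constraint then forces $R_{1,2}(\mathbf K_2)=R_{1,2}(\mathbf 0)$, so the split $(\mathbf S,\mathbf 0)$ gives the same rate and power.

All problems below have continuous objectives and compact feasible sets. Each therefore has a solution whenever it is feasible.

### B. Resource allocation algorithm

In (5), the split enters only through the number $R_{1,2}(\mathbf K_2)$, which should be as small as possible. This suggests defining the concave function

$$F(\mathbf S)=T(\mathbf S)-\max\{R_{1,2}(\mathbf S),\,r\}=\min\{C(\mathbf S),\ T(\mathbf S)-r\} \tag{6}$$

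and considering the problem

$$\max_{\mathbf S\in\mathcal S}\ \frac{F(\mathbf S)}{P(\mathbf S)}\quad\text{s.t.}\quad F(\mathbf S)\ge R_2^\star. \tag{7}$$

**Proposition 1.** *Problem (5) is feasible if and only if (7) is, and their optimal values agree. The solutions of (5) are exactly the splits of solutions $\mathbf S$ of (7) that satisfy*

$$R_{1,2}(\mathbf K_2)=\max\{R_{1,2}(\mathbf S),\,r\}. \tag{8}$$

*Every $\mathbf S\succeq\mathbf 0$ has a split satisfying (8) with $\mathbf K_2=\gamma\mathbf S$ for some $\gamma\in[0,1]$.*

*Proof:* Fix $\mathbf S$, and let $m$ be the right-hand side of (8). Since $\mathbf K_2\preceq\mathbf S$, every split with $R_{1,2}(\mathbf K_2)\ge r$ has $R_{1,2}(\mathbf K_2)\ge m$. By (3) and (6), it has $R_2\le F(\mathbf S)$, with equality exactly when (8) holds. Since $R_{1,2}(\mathbf S)\le m\le R_{1,2}(\mathbf 0)$, the intermediate value theorem gives $\gamma\in[0,1]$ with $R_{1,2}(\gamma\mathbf S)=m$. Thus $F(\mathbf S)$ is the largest rate among these splits. The claims follow because $P(\mathbf S)$ and the constraint $\mathbf S\in\mathcal S$ do not depend on the split. ∎

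This already solves (5) globally, with no case distinction.

---

**Algorithm 1** Energy efficiency maximization for underlay communications.

1. Compute a solution $\mathbf S$ of (7).
2. Find $\gamma\in[0,1]$ with $R_{1,2}(\gamma\mathbf S)=\max\{R_{1,2}(\mathbf S),r\}$ by bisection.
3. Output $\mathbf K_1=(1-\gamma)\mathbf S$ and $\mathbf K_2=\gamma\mathbf S$.

---

We now prove that the three-case algorithm of [1] is optimal as well. It uses the following problems, numbered (17), (19), and (24) there:

$$\max_{\mathbf S\in\mathcal S}\ \frac{T(\mathbf S)-R_{1,2}(\mathbf 0)}{P(\mathbf S)}\quad\text{s.t.}\quad T(\mathbf S)-R_{1,2}(\mathbf 0)\ge R_2^\star, \tag{9}$$

$$\max_{\mathbf S\in\mathcal S}\ \frac{C(\mathbf S)}{P(\mathbf S)}\quad\text{s.t.}\quad C(\mathbf S)\ge R_2^\star, \tag{10}$$

$$\max_{\mathbf K_1,\mathbf K_2\succeq\mathbf 0}\ \frac{T(\mathbf S)-R_1^\star}{P(\mathbf S)}\quad\text{s.t.}\quad \mathbf S\in\mathcal S,\quad T(\mathbf S)-R_1^\star\ge R_2^\star,\quad R_{1,2}(\mathbf K_2)\le R_1^\star. \tag{11}$$

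**Proposition 2** (Main result of [1])**.** *Let (5) be feasible. Then (10) has a solution, and for any such solution $\boldsymbol\Sigma$ the following hold.*

1) *If $R_1^\star\ge R_{1,2}(\mathbf 0)$, then (9) has a solution, and $(\mathbf S,\mathbf 0)$ solves (5) for every solution $\mathbf S$ of (9).*
2) *If $R_1^\star\le R_{1,2}(\boldsymbol\Sigma)$, then $(\mathbf 0,\boldsymbol\Sigma)$ solves (5).*
3) *If $R_{1,2}(\boldsymbol\Sigma)<R_1^\star\le R_{1,2}(\mathbf 0)$, then (11) has a solution. For every solution $(\widehat{\mathbf K}_1,\widehat{\mathbf K}_2)$, there is $\gamma\in[0,1]$ with $R_{1,2}(\gamma\widehat{\mathbf K}_2)=R_1^\star$. For any such $\gamma$, Problem (5) is solved by*

$$\big(\widehat{\mathbf K}_1+(1-\gamma)\widehat{\mathbf K}_2,\ \gamma\widehat{\mathbf K}_2\big). \tag{12}$$

*Proof:* By Proposition 1, Problem (7) is feasible and has the same optimal value $\lambda$ as (5). Since $F\le C$, Problem (10) is a relaxation of (7). Hence $\boldsymbol\Sigma$ exists, and $C(\boldsymbol\Sigma)\ge\lambda P(\boldsymbol\Sigma)$.

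*1) Case 1:* Here $r=R_{1,2}(\mathbf 0)\ge R_{1,2}(\mathbf S)$ for all $\mathbf S\succeq\mathbf 0$. So (7) is (9), and $\mathbf K_2=\mathbf 0$ satisfies (8).

*2) Case 2:* Here $R_{1,2}(\boldsymbol\Sigma)\ge r$, so $F(\boldsymbol\Sigma)=C(\boldsymbol\Sigma)$. Hence $\boldsymbol\Sigma$ solves (7), and $\mathbf K_2=\boldsymbol\Sigma$ satisfies (8).

*3) Case 3:* Here $r=R_1^\star$. We first show that some solution of (7) has $R_{1,2}\le r$. Suppose that a solution $\mathbf S$ has $R_{1,2}(\mathbf S)>r$. Since $R_{1,2}(\boldsymbol\Sigma)<r$, the segment from $\mathbf S$ to $\boldsymbol\Sigma$ contains a point $\mathbf S'$ with $R_{1,2}(\mathbf S')=r$. Both endpoints lie in the convex set

$$\{\mathbf X\in\mathcal S:\ C(\mathbf X)\ge R_2^\star,\ \ C(\mathbf X)\ge\lambda P(\mathbf X)\},$$

so $\mathbf S'$ does too. As $F(\mathbf S')=C(\mathbf S')$, the point $\mathbf S'$ solves (7).

Now let $\mathbf S$ solve (7) with $R_{1,2}(\mathbf S)\le r$. Then $F(\mathbf S)=T(\mathbf S)-r$, so $(\mathbf 0,\mathbf S)$ is feasible for (11) with value $\lambda$. Thus (11) has solutions, and each solution $(\widehat{\mathbf K}_1,\widehat{\mathbf K}_2)$ has value at least $\lambda$. The required $\gamma$ exists by continuity, since $R_{1,2}(\widehat{\mathbf K}_2)\le r\le R_{1,2}(\mathbf 0)$. The pair (12) has the same total covariance, and by (3) its rate is the numerator in (11). It is therefore feasible for (5) with value at least $\lambda$, and hence optimal. ∎

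**Remark 1.** *The two proofs hold for any compact convex set $\mathcal S$ of covariances and any positive affine $P$. They thus cover per-antenna power limits, several interference limits, and rate maximization ($P\equiv1$). Moreover, (5) is feasible exactly when the concave function $F$ reaches $R_2^\star$ on $\mathcal S$.*

### C. Computational complexity

As in [1], polynomial complexity refers to solving convex programs of polynomial size to a prescribed accuracy. Here one such program suffices. Following Schaible [7], substitute $t=1/P(\mathbf S)$ and $\mathbf Y=t\mathbf S$. Then $t=(1-\alpha\,\mathrm{tr}(\mathbf Y))/P_c$, and (7) becomes

$$\max_{\mathbf Y\in\mathcal Y}\ tF(\mathbf Y/t)\quad\text{s.t.}\quad \mathbf h^H\mathbf Y\mathbf h\le P_{\rm int}\,t,\quad tF(\mathbf Y/t)\ge R_2^\star\, t, \tag{13}$$

where $\mathcal Y=\{\mathbf Y\succeq\mathbf 0:\alpha\,\mathrm{tr}(\mathbf Y)\le P_2/(P_2+P_c)\}$. On $\mathcal Y$, the function $t$ is affine and at least $1/(P_2+P_c)$. The perspective $tF(\mathbf Y/t)$ of the concave function $F$ is concave [8, Sec. 3.2.6]. So (13) is a convex program in $N^2$ real variables.

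For an explicit bound, recall the guarantee of the ellipsoid method [9, Lecture 5]. Consider a feasible convex program in $n$ variables whose domain contains a ball and lies in a ball $\kappa$ times larger. Let $V$ bound the variation of its objective and constraint functions on the domain. Then an $\epsilon$-feasible, $\epsilon$-optimal point is found in $O(n^2\log(2+\kappa V/\epsilon))$ steps. For (13), we have $n=N^2$ and $\kappa\le2N$. Each step needs only an eigenvalue test and two log-determinants with their gradients.

The same substitution convexifies (9), (10), and (11), so the algorithm of [1] also has polynomial complexity. For (11), note that by the Schur complement its last constraint is the linear matrix inequality

$$\begin{bmatrix}\mathbf I+\mathbf H\mathbf K_2\mathbf H^H&\mathbf q\\ \mathbf q^H&2^{R_1^\star}-1\end{bmatrix}\succeq\mathbf 0 .$$

### D. Uniqueness of the solution

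Nothing above relies on uniqueness. For completeness, we also recover Lemma 1 of [1], which concerns (10), and extend it to (7).

**Proposition 3.** *Each of Problems (7) and (10) has exactly one solution, provided that it is feasible and its optimal value is positive.*

*Proof:* See Appendix A. ∎

The positivity assumption cannot be dropped, since at value zero every feasible matrix is optimal. Together, Propositions 1 and 3 describe all solutions of (5). In Case 2 with positive value, every solution has $\mathbf K_1+\mathbf K_2=\boldsymbol\Sigma$.

**Remark 2.** *Read literally, [1, Proposition 1] also says that $(\mathbf 0,\boldsymbol\Sigma)$ is the only solution in Case 2. This fails whenever $\boldsymbol\Sigma$ has rank at least two. Let $\mathbf W=\mathbf I+\mathbf H\boldsymbol\Sigma\mathbf H^H$. Choose $\mathbf w\ne\mathbf 0$ in the range of $\boldsymbol\Sigma$, orthogonal to $\mathbf H^H\mathbf W^{-1}\mathbf q$, and so small that $\mathbf w\mathbf w^H\preceq\boldsymbol\Sigma$. Then*

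$$(\mathbf W-\mathbf H\mathbf w\mathbf w^H\mathbf H^H)\mathbf W^{-1}\mathbf q=\mathbf q,$$

*so $R_{1,2}(\boldsymbol\Sigma-\mathbf w\mathbf w^H)=R_{1,2}(\boldsymbol\Sigma)$. By (8), the pair $(\mathbf w\mathbf w^H,\boldsymbol\Sigma-\mathbf w\mathbf w^H)$ is also optimal.*

*For an example, take $\mathbf H=\mathbf I_2$, $\mathbf h=\mathbf 0$, $\mathbf q\ne\mathbf 0$, $R_2^\star=0$, and $R_1^\star$ small. Uniqueness and unitary invariance then make $\boldsymbol\Sigma$ a positive multiple of $\mathbf I_2$. The optimality of the algorithm of [1] is unaffected.*

## IV. Conclusions

This paper has given a short proof that energy-efficient rate splitting in a MIMO underlay link can be optimized globally with polynomial complexity. Optimizing the split first removes the non-convex decoding constraint and leaves a single concave fractional program. The three cases of [1] then follow from the monotonicity of the matrix inverse, the concavity of the log-determinant, and the intermediate value theorem.

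## Appendix A: Proof of Proposition 3

Since $T\ge C$, Problem (10) is (7) with $r$ replaced by $0$. It thus suffices to treat (7) for an arbitrary constant $r$.

Let $\mathbf S$ and $\mathbf S'$ be solutions with value $\lambda>0$. Their midpoint $\mathbf M$ is feasible. As a function of $\mathbf H\mathbf S\mathbf H^H$, $F$ is the minimum of two strictly concave functions, and so is strictly concave. Hence $\mathbf H\mathbf S\mathbf H^H=\mathbf H\mathbf S'\mathbf H^H$, for otherwise $F(\mathbf M)>\lambda P(\mathbf M)$. In particular, $\mathbf M$ is optimal.

Write $\mathbf S=\mathbf G\mathbf G^H$ and $\mathbf S'=\mathbf G'\mathbf G'^H$ with square factors. The matrices $\mathbf H\mathbf G$ and $\mathbf H\mathbf G'$ have the same row Gram matrix, so they differ by a right unitary factor. Absorbing this factor into $\mathbf G'$, we may assume $\mathbf H\mathbf G=\mathbf H\mathbf G'$. With $\mathbf D=(\mathbf G-\mathbf G')/2$, we then have $\mathbf H\mathbf D=\mathbf 0$ and

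$$\mathbf M-\mathbf D\mathbf D^H=\tfrac14(\mathbf G+\mathbf G')(\mathbf G+\mathbf G')^H\succeq\mathbf 0 .$$

This matrix lies in $\mathcal S$ by (4) and has the same value of $F$ as $\mathbf M$. Its consumed power is smaller by $\alpha\,\mathrm{tr}(\mathbf D\mathbf D^H)$. Since $\lambda>0$, the optimality of $\mathbf M$ forces $\mathbf D=\mathbf 0$. Therefore $\mathbf S=\mathbf S'$. ∎

## References

[1] A. Zappone, B. Matthiesen, and E. A. Jorswieck, "Energy efficiency in MIMO underlay and overlay device-to-device communications and cognitive radio systems," arXiv:1509.08309, 2015.

[2] B. Rimoldi and R. Urbanke, "A rate-splitting approach to the Gaussian multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 42, no. 2, pp. 364–375, 1996.

[3] P. Popovski, H. Yomo, K. Nishimori, and R. Di Taranto, "Rate adaptation for cognitive radio under interference from primary spectrum user," arXiv:0705.1227, 2007.

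[4] W. Zhang and U. Mitra, "A spectrum-shaping perspective on cognitive radio," arXiv:0809.0728, 2008.

[5] R. Blasco-Serrano *et al.*, "Multi-antenna transmission for underlay and overlay cognitive radio with explicit message-learning phase," *EURASIP J. Wireless Commun. Netw.*, vol. 2013, art. 195, 2013.

[6] R. Zhang and J. M. Cioffi, "Exploiting opportunistic multiuser detection in decentralized multiuser MIMO systems," arXiv:0905.3434, 2009.

[7] S. Schaible, "Parameter-free convex equivalent and dual programs of fractional programming problems," *Zeitschrift für Operations Research*, vol. 18, pp. 187–196, 1974.

[8] S. Boyd and L. Vandenberghe, *Convex Optimization*. Cambridge University Press, 2004.

[9] A. Ben-Tal and A. Nemirovski, *Lectures on Modern Convex Optimization*. SIAM, 2001.
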